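\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\lam}{\lambda}\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}\newcommand{\MI}{\mathbf I}
\newcommand{\Fk}{\mathcal F}\newcommand{\Gk}{\mathcal G}
\newcommand{\Pk}{\mathcal P}\newcommand{\Uk}{\mathcal U}
\newcommand{\Wk}{\mathcal W}

\begin{document}
\title[Intervals in the support of a BRW]{Intervals in the Support of a
Branching Random Walk with Exponentially Decreasing Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini, Gurel-Gurevich and Solomyak proved that the limit measure of the
binary branching random walk with steps $\lam^n$ has a support which is almost
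surely the closure of its interior, provided $\lam>(\sqrt5-1)/2$. They asked
what happens between $1/2$ and this value. We show that the conclusion
(1) holds for all $\lam\in(1/2,1)$ outside a compact set of packing dimension
zero; (2) holds for every $\lam$ above the Komornik--Loreti constant
$0.5595\ldots$ whose reciprocal is not an algebraic integer; (3) fails along a
sequence tending to $1/2$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Label the vertices $v$ of the binary tree $\{1,2\}^*$ by independent fair bits
$a_v\in\{0,1\}$, and fix $\lam\in(0,1)$. The \emph{branching random walk with
exponentially decreasing steps} sends a ray $v\in\{1,2\}^{\mathbb N}$ to
$f(v)=\sum_{n\ge1}a_{v|n}\lam^n$. The image of the uniform measure under $f$ is
a random measure whose support is the compact set
$S=f(\{1,2\}^{\mathbb N})$. We study when $S$ contains intervals.

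The model is due to Benjamini, Gurel-Gurevich and Solomyak \cite{BGS}. Put
$g=(\sqrt5-1)/2$. They showed that almost surely (a.s.)\ $S$ is Lebesgue null if
$\lam\le1/2$, totally disconnected if $\lam=g$, and the closure of its interior
if $g<\lam<1$ \cite[Prop.\,1.8, Cor.\,1.6, Th.\,1.7]{BGS}. They asked for which
$\lam\in(1/2,g)$ there are intervals in $S$.

We know of no published answer for any $\lam$ in that range. Later theorems on
interior points of random self-similar sets \cite{DSSS,BR} use absolutely
continuous perturbations, while the randomness here is discrete. The continuous
densities for Bernoulli convolutions obtained in \cite{Sh,KK} concern
$\lam>2^{-1/2}>g$. The threshold $g$ comes from the theorem of Erd\H os, Jo\'o
and Komornik \cite{EJK} that for $\lam>g$ every interior point has a continuum
of expansions. Below $g$ there are points with a unique expansion, and their
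dimension tends to one as $\lam\to1/2$ \cite{GS}. Nevertheless, the threshold
for intervals is $1/2$.

\begin{theorem}\label{th-main}
There is a compact set $Z\subset[1/2,g]$ of packing dimension zero such that for
every $\lam\in(1/2,1)\setminus Z$ the set $S$ is a.s.\ the closure of its
interior.
\end{theorem}

In particular, this holds for an open dense set of parameters in $(1/2,1)$ whose
complement has Hausdorff dimension zero.

We deduce the theorem from a deterministic one. Let $\lam>1/2$ and
$I=[0,\lam/(1-\lam)]$. For a finite or infinite word $w$ put
$\pi_\lam(w)=\sum_iw_i\lam^i$; the subscript is omitted when $\lam$ is fixed.
An \emph{expansion} of $x\in I$ is a sequence $w\in\Omega=\{0,1\}^{\mathbb N}$
with $\pi(w)=x$. A finite $0,1$ word $v$ is a \emph{prefix} of $x$ if it begins
an expansion of $x$. Equivalently, the \emph{remainder}
\[R_vx=\lam^{-|v|}(x-\pi(v))\]
lies in $I$. Two words are \emph{incomparable} if neither begins the other.

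Call $\lam$ \emph{doubling} if there are an integer $\ell$ and a set $W\subset I$
with nonempty interior, which is a finite union of closed intervals and points,
such that every $x\in W$ has two incomparable prefixes of length at most $\ell$
with remainders in $W$. Let $E$ be the set of $\lam\in(1/2,g]$ which are not
doubling.

\begin{proposition}\label{prop-doub}
If $\lam$ is doubling, then $S$ is a.s.\ the closure of its interior.
\end{proposition}

\begin{theorem}\label{th-det}
The closure of $E$ has packing dimension zero.
\end{theorem}

These two statements and \cite[Th.\,1.7]{BGS} give Theorem~\ref{th-main}, with
$Z=\overline E$. We can also decide some individual parameters. Let
$\lam_{KL}=0.5595\ldots$ be the Komornik--Loreti constant, the reciprocal of the
smallest base in which $1$ has a unique expansion.

\begin{proposition}\label{prop-expl}
{\bf (i)} If $\lam\in(\lam_{KL},g)$ and $1/\lam$ is not an algebraic integer (for
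instance, $\lam=3/5$), then $\lam$ is doubling.

{\bf (ii)} If $\lam+\dots+\lam^k=1$ for some $k\ge2$, then $S$ is a.s.\ totally
disconnected.
\end{proposition}

\noindent{\bf Remarks.} 1. By (ii), the exceptional set in
Theorem~\ref{th-main} is necessarily infinite. We do not determine it; see
Section 6.

2. If $\lam$ is doubling, then every point of the open dense subset
$\bigcup_v(\pi(v)+\lam^{|v|}\operatorname{int}W)$ of $I$ has a continuum of
expansions. So Theorem~\ref{th-det} is a substitute for the theorem of
\cite{EJK} below $g$.

\smallskip
The two propositions are proved in Section 2. The plan for Theorem~\ref{th-det}
is as follows. For $\lam\in E$, some point has exponentially many prefixes whose
continuations rarely branch. Section 3 shows that these continuations mostly
stay in a subshift on which $\pi$ has no overlaps. Differences of expansions of
one point are power series vanishing at $\lam$, so they determine $\lam$. In
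Section 5 we choose finitely many expansions whose differences have small
entropy, using a rigidity statement from Section 4. Hence there are few possible
values of $\lam$.

Logarithms are to base $2$. We write $H$ for entropy, $\MI$ for mutual
information, $\sigma$ for the shift, $w_{\le t}=w_1\ldots w_t$, and
$w_{(s,t]}=w_{s+1}\ldots w_t$.

\section{Intervals in the support}

\begin{proof}[Proof of Proposition~\ref{prop-doub}]
We adapt the argument of Benjamini and Kesten \cite{BK}, as was done in
\cite[Section 3]{BGS}. For $x\in W$ choose the first suitable pair of prefixes in
some fixed ordering of pairs, and repeat with the two remainders. This gives sets
$V_k(x)$ of $2^k$ pairwise incomparable prefixes of $x$, with lengths in
$[k,k\ell]$. The list $V_0(x),\dots,V_k(x)$ depends only on which of the sets
$\pi(v)+\lam^{|v|}W$, $|v|\le k\ell$, contain $x$. Hence there are $O(2^{k\ell})$
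such lists.

Take $N$ independent labelled trees. Let $Y_k(x)$ count their vertices at which
the word read from the root belongs to $V_k(x)$, so that $Y_0(x)=N$. The subtrees
below these vertices are disjoint, and their labels are not needed to find the
vertices. A given word is read below a given vertex once on average. So,
conditionally on the vertices counted by $Y_k(x)$, the variable $Y_{k+1}(x)$ is a
sum of $Y_k(x)$ independent variables with mean $2$ and values in
$[0,2^{\ell+1}]$. By Hoeffding's inequality, with $c=c(\ell)>0$,
\[
\Prob\bigl(Y_k(x)<N(3/2)^k\text{ for some }k\text{ and some }x\in W\bigr)
\le\sum_{k\ge0}O(2^{k\ell})e^{-cN(3/2)^k}.
\]
This is less than $1$ for $N=2^L$ with $L$ large. If $Y_k(x)>0$ for all $k$, then
by compactness $x$ lies in one of the $N$ supports.

Apply this to the subtrees at level $L$, and require in addition that all labels
up to level $L$ be $0$. We get $S\supset\lam^LW$ with positive probability. Below
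any vertex there are arbitrarily many disjoint subtrees. Therefore a.s.\ the
image under $f$ of every cylinder contains an interval, and the claim follows.
\end{proof}

Both $0$ and $1$ are prefixes of $y$ exactly when $y$ lies in the \emph{switch
region} $\Sigma=[\lam,\lam^2/(1-\lam)]$. Let $K$ be the set of $w\in\Omega$ such
that for all $j\ge0$,
\[
w_{j+1}=0\ \Rightarrow\ \pi(\sigma^jw)\le\lam,\qquad
w_{j+1}=1\ \Rightarrow\ \pi(\sigma^jw)\ge\lam^2/(1-\lam).
\]
Then $K$ is closed and $\sigma K\subset K$. Directly from the definition,
\begin{equation}\label{eq-avoid}
\pi(\sigma^jw)\notin\operatorname{int}\Sigma\text{ for all }j\ge0
\ \Longrightarrow\ w\in K,\text{ or $w$ ends in }01^\infty\text{ or }10^\infty.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-expl}]
(i) We add compactness to an argument of Sidorov \cite[Th.\,2.1]{Si}. The
conditions defining $K$ say that $\pi_\lam\le1$ on every tail following a $0$, and
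on the digitwise complement of every tail following a $1$. They become strict when
$\lam$ is replaced by $\lam'\in(\lam_{KL},\lam)$. So each $w\in K$ is a unique
expansion for the parameter $\lam'$. Unique expansions for parameters in
$(\lam_{KL},g)$ are eventually periodic \cite[Prop.\,13]{GS}. By
\eqref{eq-avoid}, an expansion which is not eventually periodic therefore has
infinitely many remainders in $\operatorname{int}\Sigma$.

No point has two eventually periodic expansions: their difference would give an
integer polynomial with constant term $\pm1$ vanishing at $\lam$. Thus every
$x\in\Sigma$ has an expansion which branches infinitely often. So $x$ has
infinitely many expansions, and two of them are not eventually periodic. These give
two incomparable prefixes with remainders in $\operatorname{int}\Sigma$. The same
pair works in a neighbourhood of $x$, so by compactness we can take $W=\Sigma$.

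(ii) The case $k=2$ is \cite[Cor.\,1.6]{BGS}, so let $k\ge3$. By
\cite[Prop.\,1.5]{BGS}, $S$ is a.s.\ totally disconnected if the points with
countably many expansions are dense in $I$. We check that $x=\pi(v)$ is such a
point whenever $v\in\Omega$ ends in $0^\infty$ (compare \cite[Section 4]{Si} for
$k=3$).

For an expansion $w$ of $x$ put $d_t=\pi(\sigma^tw)-\pi(\sigma^tv)$. Then $d_0=0$,
$d_{t+1}-d_t/\lam\in\{0,\pm1\}$, and $|d_t|\le\lam/(1-\lam)<1+\lam$. Let
$s_j=\lam+\dots+\lam^j$, so that $s_0=0$, $s_k=1$ and $s_j/\lam=1+s_{j-1}$. Then
$|d_t|$ must move from $s_j$ to $s_{j-1}$ if $2\le j\le k$, and from $s_0$ or $s_1$
to $s_0$ or $s_k$. Once $\sigma^tv=0^\infty$, the number $d_t$ is the remainder of
$w$; it is nonnegative, and it stays at $0$ after reaching $0$. So the rest of $w$
is determined by the time, possibly infinite, at which this happens.
\end{proof}

\section{Expansions which rarely branch}

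Let $J=[1/2,g]$. We use the transversality theorem of Peres and Solomyak
\cite{PS}, valid on $[1/2,2^{-2/3}]\supset J$: there is $\delta>0$ such that if
$\phi(z)=1+\sum_{i\ge1}b_iz^i$ with $b_i\in\{0,\pm1\}$, $z\in J$ and
$\phi(z)<\delta$, then $\phi'(z)<-\delta$. Consequently,
\begin{equation}\label{eq-trans}
\operatorname{diam}\{z\in J:|\phi(z)|\le\eta\}\le2\eta/\delta\qquad(\eta\ge0).
\end{equation}

\begin{lemma}\label{lem-signs}
Suppose that the pairwise differences of $\phi_1,\dots,\phi_N$ are power series
with coefficients $0,\pm1$. Then the vector
$(\operatorname{sign}(x-\phi_i(z)))_{i\le N}$ takes at most $3N^3$ values for
$(x,z)\in\mathbb R\times J$.
\end{lemma}

\begin{proof}
By \eqref{eq-trans}, two distinct graphs meet at most once. So $J$ splits into at
most $N^2$ points and intervals on which the order of the $\phi_i$ is constant.
Each contributes at most $2N+1$ vectors.
\end{proof}

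Call $\lam\in J$ \emph{exponentially separated} if there is an integer $q\ge1$
such that, for infinitely many $m$,
\begin{equation}\label{eq-sep}
|Q(\lam)|\ge\lam^{qm}\ \text{ for all polynomials }Q\ne0\text{ of degree}\le m
\text{ with coefficients }0,\pm1,\pm2.
\end{equation}
This notion and the next lemma are essentially due to Hochman \cite{Ho}.

\begin{lemma}\label{lem-sep}
The set of $\lam\in J$ which are not exponentially separated has packing dimension
zero.
\end{lemma}

\begin{proof}
Fix a large $q$. If \eqref{eq-sep} fails, then after dividing by a power of the
variable we have $Q(0)\ne0$ and $|Q(\lam)|<g^{(q-1)m}$. By Jensen's formula, $Q$
has at most $k_0$ zeros in $|z|\le3/4$, where $k_0$ is absolute. The other zeros
are at distance at least $1/8$ from $J$. Hence $\lam$ is within
$(8g^{q-1})^{m/k_0}$ of one of at most $m5^{m+1}$ complex numbers. So for each
$m_0$, the set where \eqref{eq-sep} fails for all $m\ge m_0$ has upper box
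dimension $O(1/q)$. Take the union over $m_0$ and let $q\to\infty$.
\end{proof}

From now on fix an exponentially separated $\lam_0\in(1/2,g]$. The symbols
$\pi,\Sigma,K$ refer to $\lam_0$. Put $\chi=\log(1/\lam_0)$ and
$[y]_m=\lfloor y\lam_0^{-m}\rfloor$. Let $K_M$ be the set of words of length $M$
occurring in $K$. Jordan and Rapaport \cite[Th.\,1.1]{JR}, building on Shmerkin
\cite{Sh}, proved under exponential separation that for every ergodic
shift-invariant probability measure $P$ on $\Omega$, with entropy $h(P)$, the
measure $\pi P$ is exact dimensional and
\begin{equation}\label{eq-JR}
\dim\pi P=\min\{1,h(P)/\chi\}.
\end{equation}

If $w,w'\in K$ first differ at position $j+1$, then
$|\pi(w)-\pi(w')|\ge|\Sigma|\lam_0^j$. So there is an integer $\kappa\ge1$ such that
\begin{equation}\label{eq-gap}
w,w'\in K,\quad|\pi(w)-\pi(w')|\le3\lam_0^{j+\kappa}
\quad\Longrightarrow\quad w_{\le j}=w'_{\le j}.
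\end{equation}
Conversely, $w_{\le j}$ confines $\pi(w)$ to an interval of length less than
$2\lam_0^j$. Thus a chain in $\pi(K)$ with steps at most $3\lam_0^{j+\kappa}$ has
diameter at most $2\lam_0^j$. It follows that $\pi(K)$ is uniformly porous, so
$\dim_H\pi(K)<1$.

Let $N_n(\lam,y)$ be the number of prefixes of $y$ of length $n$. The \emph{random
expansion} of $y$ (see \cite{DK}) is generated digit by digit, tossing a fair coin
whenever both digits are possible. The entropy of its first $n$ digits is the
expected number of tosses, which is therefore at most $\log N_n(\lam,y)$. The next
lemma says that rare tosses come in bursts: its bound does not depend on $M$.

\begin{lemma}\label{lem-burst}
There is $c_0>0$ with the following property. Suppose that $\lam_j\to\lam_0$,
$T_j\to\infty$ and $N_{T_j}(\lam_j,y_j)\le2^{cT_j}$. Let $w^j$ be the random
expansion of $y_j$ for the parameter $\lam_j$. Then for every $M$,
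\[
\limsup_{j\to\infty}\frac1{T_j}\,
\E\#\{0\le t<T_j:\ w^j_{(t,t+M]}\notin K_M\}\le c/c_0.
\]
\end{lemma}

\begin{proof}
Let $O=\pi^{-1}(\operatorname{int}\Sigma)$, an open set. By \eqref{eq-avoid}, an
invariant measure with $P(O)=0$ is carried by $K$. By \eqref{eq-JR} and ergodic
decomposition, its entropy is at most $\chi\dim_H\pi(K)<\chi$. The invariant
measures of entropy at least $\chi$ form a compact set, on which $P\mapsto P(O)$
is lower semicontinuous and positive. Let $c_0>0$ be its minimum.

Let $P$ be a limit point of the laws of $\sigma^tw^j$, with $t$ uniform in
$[0,T_j)$. It is invariant, and $P(O)\le c$ by the bound on the number of tosses.
For a word $v$ of length $i$ and a continuous function $\psi$ with compact support
in $\operatorname{int}\Sigma$, put
\[F(w)=\mathbf 1\{w_{\le i}=v\}\,\psi(\pi(\sigma^iw))\,(2w_{i+1}-1).\]
If $\pi$ is replaced here by $\pi_{\lam_j}$ and $j$ is large, the variables
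$F(\sigma^tw^j)$, $t\ge0$, are martingale differences. Passing to the limit, the
functions $F\circ\sigma^t$ are orthogonal in $L^2(P)$. By the ergodic theorem and
separability, almost every ergodic component $P'$ of $P$ satisfies
$\int F\,dP'=0$ for all $v$ and $\psi$.

This means that under $P'$, given $w_{\le i}$ and $\pi(w)$, the digit $w_{i+1}$ is
fair on the event $\sigma^iw\in O$. Hence $H(w_{\le m}\mid\pi(w))\ge mP'(O)$, and
\[
H([\pi(w)]_m)\le\MI(w_{\le m};\pi(w))+O(1)\le H(w_{\le m})-mP'(O)+O(1).
\]
Therefore $\chi\dim\pi P'\le h(P')-P'(O)$. If $P'(O)>0$, then \eqref{eq-JR} forces
$h(P')\ge\chi$, and so $P'(O)\ge c_0$. Thus the components not carried by $K$ have
total weight at most $c/c_0$. Since $\{w_{\le M}\notin K_M\}$ is clopen and disjoint
from $K$, the lemma follows.
\end{proof}

\section{Translates of random measures}

In this section $\lam=\lam_0$. For a probability measure $p$ on $\Omega$ and
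$A\ge0$, define
\[
\Gamma_{m,A}(p)=\max_{\Pk}\Bigl\{\sum_{i\le m}\Var_p\bigl(\E_p[w_i\mid\Pk]\bigr)
-A\,H_p(\Pk)\Bigr\},
\]
where $\Pk$ ranges over the partitions of $\Omega$ which depend on the first $m$
digits. This is a nonnegative continuous function of $p$. A random probability
measure $\rho$ is \emph{stationary} if $\sigma\rho$ has the law of $\rho$. We call
it \emph{pinned} if for every $\eta>0$ there is $A$ such that
$\E\Gamma_{m,A}(\rho)\le\eta m$ for all $m$. Informally, a small amount of
information barely changes the means of most digits.

The next lemma shows that a translation between pinned measures on $K$ changes the
digits of all points in nearly the same way. Its first step is in the spirit of
Hochman's inverse theorem \cite{Ho} and of Wu's work on stationary limits
\cite{Wu}, but \eqref{eq-gap} allows a direct proof.

\begin{lemma}\label{lem-rigid}
Let $\rho,\rho'$ be random probability measures on $K$, each stationary and pinned.
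Suppose that a.s.\ $\pi\rho'$ is the translate of $\pi\rho$ by a number
$\alpha=\alpha(\rho,\rho')$. Given $(\rho,\rho')$, sample $w$ from $\rho$, define
$w'\in K$ by $\pi(w')=\pi(w)+\alpha$, and put $e_i=w'_i-w_i$. Then
\[\sum_{i\le m}\E\Var(e_i\mid\rho,\rho')=o(m).\]
\end{lemma}

\begin{proof}
All entropies, informations and conditional expectations below are conditioned on
$(\rho,\rho')$, and ``function of'' allows dependence on $(\rho,\rho')$. Note that
$w'$ has conditional law $\rho'$. Put
\[\tau_t=\pi(\sigma^tw')-\pi(\sigma^tw)=\lam^{-t}(\alpha-\pi(e_{\le t})).\]
By \eqref{eq-gap}, both $e_{\le t}$ and $\tau_t$ are functions of $w_{\le t+\kappa}$,
and also of $w'_{\le t+\kappa}$.

\emph{Step 1: $\sup_tH([\tau_t]_m)=o(m)$.}
By stationarity, $h_j=H(w_{j+1}\mid w_{\le j})$ decreases to a limit $h$. Fix $t$
and write $\tau=\tau_t$, $v=\sigma^tw$, $v'=\sigma^tw'$. All estimates will be uniform
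in $t$. For $j,l\ge\kappa$ and $Y=v_{(j,j+l]}$,
\[
\MI(\tau;Y\mid v_{\le j})\le H(Y\mid v_{\le j})-H(Y\mid w_{\le t+j})\le l(h_j-h).
\]
Let $\hat\tau_j=[\tau]_{j+\kappa}$ and $\Gk_j=(v_{\le j},v'_{\le j},\hat\tau_j)$. By
\eqref{eq-gap},
\begin{equation}\label{eq-det}
\Gk_j\text{ is a function of }(v_{\le j+\kappa},\hat\tau_j).
\end{equation}
Since $\hat\tau_j$ is a function of $\tau$, we obtain
\[
\MI(\tau;Y\mid\Gk_j)\le\MI(\tau;(Y,v'_{\le j})\mid v_{\le j},\hat\tau_j)
=\MI(\tau;Y\mid v_{\le j},\hat\tau_j)\le l(h_j-h).
\]
The word $Y$ determines $y=\pi(\sigma^jv)$ up to $2\lam^l$. By Pinsker's inequality,
\[
\E\bigl|\E[y\mid\tau,\Gk_j]-\E[y\mid\Gk_j]\bigr|=O\bigl(\lam^l+\sqrt{l(h_j-h)}\bigr).
\]
As $l$ is arbitrary, the left side tends to $0$ as $j\to\infty$. The same argument
applies to $y'=\pi(\sigma^jv')$. Now $\lam^{-j}\tau-(y'-y)$ is a function of
$\Gk_j$. Comparing its conditional expectations given $(\tau,\Gk_j)$ and given
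$\Gk_j$, we get
\[\lam^{-j}\,\E\bigl|\tau-\E[\tau\mid\Gk_j]\bigr|\to0\qquad(j\to\infty).\]

Fix $l$. Given $\Gk_j$, the variable $\hat\tau_{j+l}$ has $O_l(1)$ possible values,
and with probability tending to $1$ it is one of three specified values. Hence
$H(\hat\tau_{j+l}\mid\Gk_j)\le2$ for large $j$. For $m$ divisible by $l$, the chain
rule and \eqref{eq-det} give
\[
H(\hat\tau_m\mid v_{\le m+\kappa})\le H(\hat\tau_0)+
\sum_{j=0,l,\dots,m-l}H(\hat\tau_{j+l}\mid\Gk_j)\le2m/l+O_l(1).
\]
On the other hand,
\[
\MI(\hat\tau_m;v_{\le m+\kappa})\le\MI(w_{\le t+\kappa};v_{\le m+\kappa})
\le\sum_{i<m+\kappa}h_i-mh=o(m).
\]
Adding these bounds proves Step 1, because $l$ is arbitrary and a bounded change
of $m$ changes $H([\tau]_m)$ by a bounded amount.

\emph{Step 2: $H(e_{\le m})=o(m)$.}
We have $\pi(e_{(t,t+m]})=\tau_t-\lam^m\tau_{t+m}$ and $2\lam^2<1$. So if $m$
satisfies \eqref{eq-sep}, the word $e_{(t,t+m]}$ is determined by $[\tau_t]_{qm+2}$
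and $[\tau_{t+m}]_{qm+2}$. By Step 1, $\sup_tH(e_{(t,t+m]})/m$ is arbitrarily small
for suitable $m$. Cut a long word into blocks of this length.

\emph{Step 3.} Write $e_i=\E[w'_i\mid e_{\le m}]-\E[w_i\mid e_{\le m}]$ for $i\le m$.
The partition by values of $e_{\le m}$ is admissible in both
$\Gamma_{m+\kappa,A}(\rho)$ and $\Gamma_{m+\kappa,A}(\rho')$. Hence for every $A$,
\[
\sum_{i\le m}\E\Var(e_i\mid\rho,\rho')\le
2\E\Gamma_{m+\kappa,A}(\rho)+2\E\Gamma_{m+\kappa,A}(\rho')+4A\,H(e_{\le m}).
\]
The lemma follows from Step 2, since both measures are pinned.
\end{proof}

\begin{proposition}\label{prop-diff}
Let $\rho^0,\rho^1$ be pinned random probability measures on $K$. Suppose that
$(\sigma\rho^0,\sigma\rho^1)$ has the law of $(\rho^0,\rho^1)$, and that a.s.\
$\int w_i\,d\rho^0=\int w_i\,d\rho^1$ for all $i$. Given the pair, sample $w^{s,i}$
from $\rho^s$, independently for $s\in\{0,1\}$ and $i\ge1$. Put
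\[
D^k_m=\bigl(w^a_{\le m}-w^b_{\le m}\bigr)_{a,b\in\{0,1\}\times\{1,\dots,k\}},\qquad
\Pi_k=\bigl(\pi(w^{s,i})-\pi(w^{s,1})\bigr)_{s\in\{0,1\},\,i\le k}.
\]
Then for every $\eps>0$ there are $k,m$ with $H(D^k_m\mid\Pi_k)<\eps m$.
\end{proposition}

\begin{proof}
Let $\Pi_\infty=(\Pi_k)_{k\ge1}$. We first show that for fixed $k$,
\begin{equation}\label{eq-inf}
H(D^k_m\mid\Pi_\infty)=o(m).
\end{equation}
The measures $\pi\rho^0$ and $\pi\rho^1$ have the same mean $\bar y$. Let $\Theta$ be
the pair of their translates by $-\bar y$, and let $z^a=\pi(w^a)-\bar y$. Given
$\Theta$, the family $z=(z^a)$ is independent of $\bar y$. By the law of large
numbers, $z$ and $\Pi_\infty$ determine each other, and they determine $\Theta$.

Given $\Theta$, sample a copy $\bar y'$ of $\bar y$ independently of $(\bar y,z)$.
Then $(\Theta,\bar y',z)$ has the law of $(\Theta,\bar y,z)$. Since $\pi$ is injective
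on $K$, it defines measures $\rho'^0,\rho'^1$ and points $w'^a\in K$, with
$\pi(w'^a)=z^a+\bar y'$. Put $e^a=w'^a-w^a$. Given $(\Theta,\bar y,\bar y')$, the
$e^a$ are independent, and the mean of $e^a_i$ does not depend on $a$.
Lemma~\ref{lem-rigid}, applied to each pair $(\rho^s,\rho'^s)$, gives
\[
\sum_{i\le m}\Prob(e^a_i\ne e^b_i)\le\sum_{i\le m}\E(e^a_i-e^b_i)^2=o(m).
\]
Hence $H(e^a_{\le m}-e^b_{\le m})=o(m)$. Given $\Pi_\infty$, the variable $\bar y'$ is
independent of the $w^a$ and determines the $w'^a$. Since
$w^a-w^b=(w'^a-w'^b)-(e^a-e^b)$, we obtain \eqref{eq-inf}.

It remains to replace $\Pi_\infty$ by $\Pi_k$. Let
$X^k_m=(w^{s,i}_{\le m})_{s\in\{0,1\},\,i\le k}$ and $F_k(m)=H(X^k_m\mid\Pi_k)$. The
pair $(X^k_m,\Pi_k)$ determines the value of $\Pi_k$ for the sequences $\sigma^mw^a$,
so $F_k$ is subadditive by stationarity. By \eqref{eq-gap}, $X^1_{m+\kappa}$ and
$\Pi_k$ determine $X^k_m$. Hence
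\[F_k(m)\le H(X^1_m\mid\Pi_k)+2\kappa,\]
with an error independent of $k$.

Let $\beta=\liminf_mH(X^1_m\mid\Pi_\infty)/m$. Choose $m_0$ with
$H(X^1_{m_0}\mid\Pi_\infty)+2\kappa<(\beta+\eps/2)m_0$. By martingale convergence,
there is $k$ with $F_k(m_0)<(\beta+\eps/2)m_0$. As $D^k_m$ is a function of $X^k_m$,
\begin{align*}
H(D^k_m\mid\Pi_k)&=F_k(m)-H(X^k_m\mid D^k_m,\Pi_k)\\
&\le F_k(m)-H(X^k_m\mid\Pi_\infty)+H(D^k_m\mid\Pi_\infty)\le(\eps/2+o(1))m,
\end{align*}
by subadditivity, the definition of $\beta$, and \eqref{eq-inf}.
\end{proof}

\section{The exceptional set is small}

\begin{proposition}\label{prop-count}
Let $C\ge8$ be an integer. There is an open neighbourhood $V$ of $\lam_0$ such that,
for all large $n$, a subset of $E\cap V$ with mutual distances at least
$(2/3)^{(C-1)n}$ has at most $2^{17n}$ points.
\end{proposition}

\begin{proof}
Suppose not. Then, along a sequence $n\to\infty$, there are such subsets of $E$ with
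more than $2^{17n}$ points, which shrink to $\lam_0$. Put $T=Cn$. All limits are taken
along this sequence, and we pass to subsequences freely.

\emph{Step 1: points whose expansions rarely branch.}
Fix $c>0$ with $c\le c_0/C$ and $2^c<2\lam_0$. For each of our parameters $\lam$ let
\[W=\{y\in I:\ N_n(\lam,y)\ge2^{cn}\}.\]
This is a finite union of closed intervals and points. It has nonempty interior,
because the average of $N_n(\lam,\cdot)$ over $I$ is $(2\lam)^n>2^{cn}$. Since
$\lam\in E$, there is $x\in W$ whose prefixes of length at most $T$ with remainder in
$W$ are pairwise comparable. So for all but at most one prefix $v$ of $x$ of length
$n$, neither $v$ nor any extension of length at most $T$ has its remainder in $W$.
Counting $n$ digits at a time,
\begin{equation}\label{eq-slow}
N_{T-n}(\lam,R_vx)\le2^{c(T-n)}.
\end{equation}
Choose one pair $\xi=(x,\lam)$ for each $\lam$.

Divide $(2n,T]$ into blocks of length $M$, the last possibly shorter. Call a block
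\emph{bad} for a sequence $w$ if the word of $w$ in it is not in $K_M$. A full bad block
$(t,t+M]$ gives $M$ words $w_{(t',t'+2M]}\notin K_{2M}$, for $t-M<t'\le t$. Continue a
prefix satisfying \eqref{eq-slow} by the random expansion. By Lemma~\ref{lem-burst}, for
fixed $M$,
\[M\cdot\E\#\{\text{bad blocks}\}\le(T-n)/C+o(T)\le n.\]
This is uniform in $\xi$ and $v$, as we see by applying the lemma to the worst choices.
It therefore remains true if $M=M(n)\to\infty$ slowly enough. Fix such an $M$. With
probability at least $1/2$ there are at most $2n/M$ bad blocks.

Apply Lemma~\ref{lem-signs} to the functions $\pi_z(v0^\infty)$ and $\pi_z(v1^\infty)$,
$|v|=n$. It shows that there are $O(2^{3n})$ possibilities for the set of prefixes of $x$
of length $n$. Keep the pairs $\xi$ with the most frequent such set $\Wk$. Let
$\Uk=\Wk\times\{0,1\}^T$. For $u=(v,\omega)\in\Uk$, let $w(\xi,u)$ be the expansion of $x$
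which begins with $v$ and then, whenever digit $t$ is not forced, uses $\omega_t$ (or $0$
if $t>T$).

There are $2^{o(T)}$ sets of blocks. By the pigeonhole principle, first in $u$ and then
in $\xi$, we find a set $\Xi$ of pairs and sets $G_\xi\subset\Uk$ with
\begin{equation}\label{eq-size}
\log|\Xi|\ge14n-o(T),\qquad|G_\xi|\ge2^{-o(T)}|\Uk|,
\end{equation}
such that all $w(\xi,u)$ with $\xi\in\Xi$ and $u\in G_\xi$ have the same bad blocks, at
most $2n/M$ in number. Call a time $t$ \emph{good} if $t+1$ lies in a block which is not
bad. There are at least $T-4n\ge T/2$ good times. From now on $\xi$ is uniformly
distributed on $\Xi$.

\emph{Step 2: pinning.}
This is an energy increment argument, related to the conditioning method of \cite{RT}. For
nonempty $G\subset G_\xi$, let $\bar w(G)\in[0,1]^T$ be the average of $w(\xi,u)_{\le T}$
over $u\in G$. With the Euclidean norm, put
\[
\Phi_\xi(A)=\max_{\emptyset\ne G\subset G_\xi}
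\Bigl\{\|\bar w(G)\|^2-A\log\frac{|G_\xi|}{|G|}\Bigr\}\in[0,T].
\]
We may assume that $\E\Phi_\xi(A)/T\to\varphi(A)$ for every $A\in\mathbb N$. The function
$\varphi$ is nonincreasing, so $\eta_A:=\varphi(A)-\varphi(\infty)\to0$ as $A\to\infty$.
Choose $A_n\to\infty$ so slowly that $\E\Phi_\xi(A_n)/T\to\varphi(\infty)$. Let
$G^*=G^*_\xi$ attain $\Phi_\xi(A_n)$. Then $\log(|G_\xi|/|G^*|)\le T/A_n=o(T)$.

Let $\Pk$ be any partition of $G^*$, with the uniform measure, and let $A\le A_n$. Averaging
the expression in $\Phi_\xi(A)$ over the parts gives
\begin{equation}\label{eq-pin}
\sum_{G\in\Pk}\frac{|G|}{|G^*|}\|\bar w(G)-\bar w(G^*)\|^2-A\,H(\Pk)
\le\Phi_\xi(A)-\Phi_\xi(A_n).
\end{equation}
The right side has expectation $(\eta_A+o(1))T$.

Given $\xi$, choose $u^0,u^1$ independently and uniformly from $G^*$. Let $r$ be the length of
the common beginning of $w(\xi,u^0)_{\le n}$ and $w(\xi,u^1)_{\le n}$. Since
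$|\Wk|\ge2^{cn}$,
\begin{equation}\label{eq-r}
\Prob(r=n)\le2^{o(T)}/|\Wk|\to0.
\end{equation}
Let $L=\lceil\sqrt n\,\rceil$ and, for $s=0,1$,
\[G^s=\{u\in G^*:\ w(\xi,u)_{\le r+L}=w(\xi,u^s)_{\le r+L}\}.\]
Let $p^s$ be the law of $w(\xi,u)$ for $u$ uniform in $G^s$.

Given $\xi$ and $u^{1-s}$, the possible sets $G^s$ partition $G^*$ into at most
$(n+1)2^L=2^{o(T)}$ parts, and each is chosen with probability proportional to its size. Hence
\begin{equation}\label{eq-cost}
\E\log(|\Uk|/|G^s|)=o(T).
\end{equation}
Refine each part by a partition attaining its $\Gamma_{T,A}$, and apply \eqref{eq-pin}. The chain
rules for variance and entropy give, for each fixed $A$,
\begin{equation}\label{eq-two}
\E\|\bar w(G^s)-\bar w(G^*)\|^2+\E\Gamma_{T,A}(p^s)\le(\eta_A+o(1))T.
\end{equation}

\emph{Step 3: the limit.}
Let $t$ be an independent, uniformly chosen good time. We may assume that
$(\sigma^tp^0,\sigma^tp^1)$ converges in law to a pair $(\rho^0,\rho^1)$. We check the hypotheses
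of Proposition~\ref{prop-diff}.

Since $M\to\infty$, the pair is stationary and both measures are carried by $K$. Since
$\eta_A\to0$, \eqref{eq-two} gives $\E\|\bar w(G^0)-\bar w(G^1)\|^2=o(T)$. So $w_1$, and by
stationarity every digit, has the same mean under $\rho^0$ and $\rho^1$. Finally, take optimal
partitions in disjoint windows and join them. The entropy of the join is at most the sum of the
entropies, and the variance of each conditional mean can only increase. Doing this for each residue
class modulo $m$ gives
\[\sum_{0\le t\le T-m}\Gamma_{m,A}(\sigma^tp^s)\le m\,\Gamma_{T,A}(p^s).\]
By \eqref{eq-two} and continuity, $\E\Gamma_{m,A}(\rho^s)\le2\eta_Am$ for all $m$. So both measures
are pinned.

By Proposition~\ref{prop-diff}, we can fix $k,m$, independent of $n$, with
\begin{equation}\label{eq-km}
H(D^k_m\mid\Pi_k)<m/C.
\end{equation}

\emph{Step 4: differences determine the parameter.}
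Given $(\xi,u^0,u^1)$, sample $u^{s,i}$ uniformly from $G^s$, independently for $s=0,1$ and $i\le k$.
Let $U\in\Uk^{2k}$ be this list, and put $w^a=w(\xi,u^a)$ for $a=(s,i)$. By \eqref{eq-cost},
\[\MI(\xi;U)\le2k\log|\Uk|-H(U\mid\xi,u^0,u^1)=o(T).\]
As $r$ has only $n+1$ values, $H(\xi\mid U,r)\ge\log|\Xi|-o(T)$.

Let $d_t=(w^a_t-w^b_t)_{a,b}$, and let $\Fk_t$ be generated by $U$, $r$ and $d_{\le t}$. Fix
$2n\le t\le T$ and an atom of $\Fk_t$ on which $r<n$. On this atom the polynomial
\[\sum_{i\le t}(w^{0,1}_i-w^{1,1}_i)z^i=\pm z^{r+1}(1+\cdots)\]
is known. Its absolute value at $z=\lam$ is at most $2\lam^t$, because both sequences are expansions
of $x$. By \eqref{eq-trans}, any two values $\lam\le\lam'$ of the parameter on the atom satisfy
\begin{equation}\label{eq-close}
\lam'-\lam=O(\lam'^{\,t-r})=O(g^{t-n}).
\end{equation}
For $t=T$ this forces $\lam=\lam'$, since $g<2/3$. By \eqref{eq-r} and $|\Xi|\le2^T$, we get
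$H(\xi\mid\Fk_T)=o(T)$. With \eqref{eq-size}, this gives
\begin{equation}\label{eq-lower}
H(d_{\le T}\mid U,r)\ge14n-o(T).
\end{equation}

\emph{Step 5: the entropy of the differences.}
We bound the left side of \eqref{eq-lower} in three parts.

The words $w^a_{\le2n}$ are determined by $U$ and the set of prefixes of $x$ of length $2n$. By
Lemma~\ref{lem-signs}, $H(d_{\le2n}\mid U,r)\le6n+O(1)$.

Next consider a bad block beginning at $t+1$. The $k2^{M+2}$ functions
\[
z\mapsto\pi_z(w^a_{\le t}\,v\,j^\infty)-\pi_z(w^{0,1}_{\le t}),\qquad v\in\{0,1\}^M,\ j\in\{0,1\},
\]
are determined by $\Fk_t$ and satisfy the hypothesis of Lemma~\ref{lem-signs}. Comparing their values
at $\lam$ with $x-\pi_\lam(w^{0,1}_{\le t})$ tells us which words $w^a_{\le t}v$ are prefixes of $x$.
Together with the coins in $U$, this determines all the words $w^a_{(t,t+M]}$. So the block contributes
at most $3M+O_k(1)$ to the entropy. All bad blocks together contribute at most $6n+o(T)$.

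Finally let $t$ be good, and consider an atom of $\Fk_t$ with $r<n$. For $a=(s,i)$ and $b=(s,1)$, the
sequences $w^a$ and $w^b$ agree in their first $r+L$ digits. Hence
\[
\pi_\lam(\sigma^tw^a)-\pi_\lam(\sigma^tw^b)=\psi(\lam),\qquad
\psi(z)=-\sum_{r+L<j\le t}(w^a_j-w^b_j)z^{j-t},
\]
and the function $\psi$ is known on the atom. For $\lam\le\lam'$ as in \eqref{eq-close}, we have
$|\psi'|=O(T\lam^{r+L-t})$ on $[\lam,\lam']$. Also $(\lam'/\lam)^T\to1$, since $\lam'-\lam=O(g^n)$.
Therefore
\[|\psi(\lam')-\psi(\lam)|=O(Tg^L)\to0.\]
Moreover $\pi_\lam\to\pi$ uniformly. So there is an $\Fk_t$-measurable vector $\Pi^{(t)}$ which, on
$\{r<n\}$, differs by a uniform $o(1)$ from
\[\bigl(\pi(\sigma^tw^{s,i})-\pi(\sigma^tw^{s,1})\bigr)_{s\in\{0,1\},\,i\le k}.\]

For a uniformly chosen good $t$, the pair $(d_{(t,t+m]},\Pi^{(t)})$ thus converges in law to
$(D^k_m,\Pi_k)$. The conditional entropy of a finite-valued variable given a random vector is upper
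semicontinuous under convergence in law: it is the infimum of the conditional entropies given finite
partitions whose boundaries are null for the limit. Dropping the conditioning on $t$ can only increase
entropy. So by \eqref{eq-km}, for large $n$ the average over good $t$ of
\[H(d_{(t,t+m]}\mid\Fk_t)=\sum_{i=0}^{m-1}H(d_{t+i+1}\mid\Fk_{t+i})\]
is at most $m/C$. All but $O(mT/M)=o(T)$ good times occur $m$ times as $t+i$ in these sums, and each term
is at most $2k$. Hence
\[\sum_{t\text{ good}}H(d_{t+1}\mid\Fk_t)\le T/C+o(T)=n+o(T).\]

Adding the three parts gives $H(d_{\le T}\mid U,r)\le13n+o(T)$. Since $T=Cn$, this contradicts
\eqref{eq-lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-det}]
Fix $C\ge8$. Upper box dimension is unchanged by taking closures. So by Proposition~\ref{prop-count}, every
exponentially separated $\lam_0\in(1/2,g]$ has an open neighbourhood $V$ with
\[\overline{\dim}_B(\overline E\cap V)\le\frac{17}{(C-1)\log(3/2)}.\]
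Countably many of these neighbourhoods cover all such $\lam_0$. The rest of $\overline E$ has packing
dimension zero by Lemma~\ref{lem-sep}. Hence the packing dimension of $\overline E$ obeys the same bound.
Let $C\to\infty$.
\end{proof}

\section{Further Directions}

{\bf 1.} We conjecture that $S$ a.s.\ has nonempty interior whenever $\lam>1/2$ and $1/\lam$ is not a Pisot
number. We have not proved this, nor that the exceptional set is countable, except in the range
$\lam>\lam_{KL}$. Section 5 counts parameters, so it cannot exclude a given one. Is every rational
$\lam\in(1/2,\lam_{KL})$ doubling?

{\bf 2.} Are there $\lam>1/2$, other than those in Proposition~\ref{prop-expl}(ii), for which $S$ is a.s.\
totally disconnected? Does the converse of Proposition~\ref{prop-doub} hold?

\end{document}
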